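\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddbar}{\partial\overline{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Balanced metrics and Hodge decomposition for Ghys threefolds}
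\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Ghys threefold, that is, every compact quotient of $SL_2(\C)$ by a lattice acting on both sides, carries a Hermitian metric whose square is $\ddbar$-exact. In particular all these manifolds are balanced. We also express their Hodge numbers through the twisted cohomology of a hyperbolic $3$-manifold and characterize those which satisfy the $\ddbar$-lemma.
\end{abstract}

\maketitle

\section{Introduction}

A Ghys threefold $X_\rho$ is the quotient of $G=SL_2(\C)$ by a properly discontinuous action
$\gamma\cdot g=\rho(\gamma)\,g\,\gamma^{-1}$, where $\Gamma\subset G$ is a torsion-free cocompact lattice and $\rho:\Gamma\to G$ is a homomorphism. These are compact non-K\"ahler manifolds with trivial canonical bundle. They appear in \cite{Ghys}, where they are shown to account for all small deformations of $G/\Gamma$. Up to finite covers they are also the complete compact holomorphic Riemannian threefolds of non-zero constant curvature, cf.\ \cite{DZ}, \cite{Kassel}.

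For trivial $\rho$ the manifold is parallelizable. Its invariant Hermitian metrics are then balanced \cite{AG}, with exact square \cite{Yachou}, and its Dolbeault cohomology was computed in \cite{Akhiezer}. An invariant metric still descends to $X_\rho$ when $\rho$ is bounded, and the existence of a metric with $\ddbar$-exact square persists under small deformations. A general $\rho$, however, is far from any bounded representation, and $G$ has no bi-invariant Hermitian metric. To our knowledge it has remained open whether all Ghys threefolds are balanced. The question is a test case for Popovici's conjecture that compact manifolds satisfying the $\ddbar$-lemma are balanced \cite[Section 6]{Popovici}.

We answer this question affirmatively and in a stronger form: on every Ghys threefold there is a Hermitian metric $\omega$ with $\omega^2=\ii\ddbar\alpha$, see Theorem~\ref{main}. The form $\alpha$ is explicit. It is the integral of a kernel comparing a left invariant with a right invariant metric of $G$, taken along the equivariant contraction of hyperbolic space provided by \cite{GK}. Thus all Ghys threefolds are degenerate balanced in the sense of \cite{Popovici}, \cite{MP}, like the quotients of complex semisimple groups \cite{Yachou} and the connected sums of copies of $S^3\times S^3$ considered in \cite{FLY}.

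We then turn to cohomology. Theorem~\ref{hodgenumbers} gives the Hodge numbers of $X_\rho$ as sums, over an explicit finite range, of twisted Betti numbers of $\Gamma$. Theorem~\ref{frolicher} shows that the Fr\"olicher spectral sequence degenerates at the second page and tells when the Hodge decomposition and the $\ddbar$-lemma hold. The latter does occur, see Corollary~\ref{weeks}. We obtain Popovici's conjecture for this class of manifolds only; the general conjecture is not settled here.

\section{Preliminary facts on Ghys threefolds}\label{section:prelim}

In this section we recall the properness criterion for the actions above and collect the hyperbolic trigonometry needed later.

We write $K=SU(2)$ and $\g=\mathfrak{sl}_2(\C)$. We denote by $\HH=G/K$ the hyperbolic $3$-space of curvature $-1$ and by $o$ its base point. For a matrix $A$ we set $|A|^2=\tr(A^*A)$, so that $|g|^2=2\cosh\dist(o,go)$ for $g\in G$. Throughout, $\Gamma\subset G$ is a torsion-free cocompact lattice and $M=\Gamma\backslash\HH$.

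\begin{definition}
For a homomorphism $\rho:\Gamma\to G$, let $C(\rho)$ be the infimum of the Lipschitz constants of the maps $f:\HH\to\HH$ which are {\em equivariant}, that is, which satisfy $f(\gamma p)=\rho(\gamma)f(p)$ for all $\gamma\in\Gamma$ and $p\in\HH$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{Kassel}, \cite[Theorem 1.8]{GK}}]\label{properness}
The action $\gamma\cdot g=\rho(\gamma)g\gamma^{-1}$ of $\Gamma$ on $G$ is properly discontinuous if and only if $C(\rho)<1$. Moreover, every torsion-free discrete subgroup of $G\times G$ which acts properly discontinuously and cocompactly on $G$ arises in this way, up to exchanging the two factors.
\end{theorem}

The criterion in loc.\ cit.\ also allows $\rho$ to dominate the inclusion of $\Gamma$ strictly. For cocompact $\Gamma$ this is excluded by Mostow rigidity, since $\rho$ would then be discrete and faithful.

From now on we assume $C(\rho)<1$ and denote the quotient by $X=X_\rho$. The bi-invariant holomorphic volume form of $G$ descends to $X$.

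\begin{proposition}[cf.\ \cite{GK}]\label{betti}
The action of $\Gamma$ on $G$ is free and $X$ is an $S^3$-bundle over $M$. In particular $X$ is compact and $b_k(X)=b_k(M)+b_{k-3}(M)$.
\end{proposition}

\begin{proof}
Let $f$ be an equivariant contraction. For $g\in G$ the contraction $g^{-1}f$ has a unique fixed point $\Pi(g)$, which depends continuously on $g$, and $\Pi(\gamma\cdot g)=\gamma\Pi(g)$. The map $\Pi:G\to\HH$ is the pull-back, along the graph of $f$, of the bundle $G\times\HH\to\HH\times\HH$, $(g,p)\mapsto(p,gp)$, whose fibre is $S^3$. The Betti numbers follow from the Gysin sequence, since $H^4(M)=0$.
\end{proof}

\begin{remark}\label{rem:allC}
If $b_1(M)>0$, then $C(\rho)$ takes all values in $[0,1)$. Indeed, let $\chi:\Gamma\to\R$ be a non-zero homomorphism and $\rho_t=\diag(e^{t\chi},e^{-t\chi})$. Composing equivariant maps with the projection onto the axis of $\rho_t$, we see that $C(\rho_t)=|t|\,C(\rho_1)$, and $0<C(\rho_1)<\infty$.
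\end{remark}

Each point $p=ho$ of $\HH$ defines a Hermitian norm $|Z|_p=|h^{-1}Zh|$ on $\g$. For a unit vector $v\in\C^2$ we also set $x_v(p)=|h^{-1}v|^2$.

\begin{lemma}\label{norms}
{\rm (i)} Let $r=\dist(o,p)$ and let $\theta$ be the angle at $o$ between $p$ and the point $[v]$ of $\mathbb{P}^1=\partial\HH$. Then
\begin{equation}\label{busemann}
x_v(p)=e^{-r}+2\sinh r\,\sin^2\tfrac{\theta}{2}\leq e^r .
\end{equation}

{\rm (ii)} Any $Z\in\g\setminus\{0\}$ can be rescaled so that, for suitable unit vectors $v_1,v_2$ and all $p\in\HH$,
\begin{equation}\label{factorization}
2\,x_{v_1}(p)\,x_{v_2}(p)\leq|Z|_p^2\leq4\,x_{v_1}(p)\,x_{v_2}(p).
\end{equation}
\end{lemma}

\begin{proof}
Write $h=k\diag(e^{r/2},e^{-r/2})$ with $k\in K$. The coordinates of $k^{-1}v$ have moduli $\cos\frac\theta2$ and $\sin\frac\theta2$, which gives (i).

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A traceless matrix is of the form $SJ$ with $S$ symmetric. Since binary quadratic forms split, we may rescale so that $S=v_1v_2^T+v_2v_1^T$ with $|v_1|=|v_2|=1$. Then $h^{-1}Zh=(a_1a_2^T+a_2a_1^T)J$, where $a_j=h^{-1}v_j$. Hence $|Z|_p^2=2|a_1|^2|a_2|^2+2|\langle a_1,a_2\rangle|^2$, and (ii) follows.
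\end{proof}

Recall finally that a Hermitian metric $\omega$ on a threefold is {\it balanced} if $d\omega^2=0$. A real $(2,2)$-form $\Theta$ is the square of a Hermitian metric if and only if $\Theta\wedge\ii\lambda\wedge\overline\lambda>0$ for every non-zero $(1,0)$-covector $\lambda$, see \cite{Michelsohn}.

\section{Balanced metrics on Ghys threefolds}\label{section:balanced}

This section is devoted to the following result.

\begin{theorem}\label{main}
On every Ghys threefold there exist a Hermitian metric $\omega$ and a real $(1,1)$-form $\alpha$ such that $\omega^2=\ii\ddbar\alpha$. In particular $\omega$ is balanced.
\end{theorem}

For $p,q\in\HH$ we consider two Hermitian metrics on $G$. In the first one the tangent vector $gY$, $Y\in\g$, has length $|Y|_p$. In the second one $Yg$ has length $|Y|_q$. We denote their $(1,1)$-forms by $\sigma_p$ and $\tau_q$, with the normalization $\sigma_o=\ii\sum_{j,k}\mu_{jk}\wedge\overline\mu_{jk}$ for $\mu=g^{-1}dg$. We also set
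$$\varphi_{p,q}(g)=2\cosh\dist(gp,q).$$
The automorphism $g\mapsto AgB^{-1}$ of the manifold $G$ carries
\begin{equation}\label{equivariance}
(\sigma_p,\ \tau_q,\ \varphi_{p,q})\quad\text{to}\quad(\sigma_{Bp},\ \tau_{Aq},\ \varphi_{Bp,Aq}).
\end{equation}
Since $gY=(\Ad(g)Y)g$, we have moreover
\begin{equation}\label{leftright}
\tau_q=\sigma_{g^{-1}q}\quad\text{at the point } g.
\end{equation}

The proof of Theorem~\ref{main} rests on an identity on $G$ and on an inequality for contractions of $\HH$. We begin with the identity.

\begin{lemma}\label{kernel}
Let $u$ be a smooth real function on $[2,\infty)$ and define $w$ by
\begin{equation}\label{defw}
4w(s)=(s^2-4)\,u''(s)+5s\,u'(s)+4u(s).
\end{equation}
Then for all $p,q\in\HH$,
\begin{equation}\label{identity}
\ii\ddbar\big(u(\varphi_{p,q})\,(\sigma_p-\tau_q)\big)=w(\varphi_{p,q})\,(\sigma_p^2-\tau_q^2).
\end{equation}
\end{lemma}

\begin{proof}
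By \eqref{equivariance} we may take $p=q=o$, and we drop the indices. Both sides of \eqref{identity} are invariant under $K\times K$. Both change sign under transposition, which preserves $\varphi=|g|^2$ and exchanges $\sigma$ and $\tau$. It is therefore enough to compare them at diagonal matrices. Near such a matrix we use the coordinates
$$g=\begin{pmatrix}e^z&b\\c&e^{-z}(1+bc)\end{pmatrix}$$
and write $e_z=\ii\,dz\wedge d\overline z$, and similarly $e_b$, $e_c$.

Conjugation by $\diag(\zeta,\zeta^{-1})$, $|\zeta|=1$, multiplies $dz\wedge db$, $dz\wedge dc$, $db\wedge dc$ by $\zeta^2$, $\zeta^{-2}$, $1$. So at a diagonal matrix an invariant $(2,2)$-form is a combination of $e_z\wedge e_b$, $e_z\wedge e_c$ and $e_b\wedge e_c$. Transposition exchanges $b$ and $c$, so both sides of \eqref{identity} are multiples of $e_z\wedge(e_b-e_c)$. It thus suffices to compare their restrictions to the surface $c=0$, at the points where $b=0$.

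Put $t=z+\overline z$. On this surface $\varphi=2\cosh t+|b|^2$ and
\begin{align*}
\sigma&=2e_z+\ii\,e^{-t}(db+b\,dz)\wedge\overline{(db+b\,dz)},\\
\tau&=2e_z+\ii\,e^{t}(db-b\,dz)\wedge\overline{(db-b\,dz)}.
\end{align*}
Hence $\sigma^2-\tau^2=-8\sinh t\;e_z\wedge e_b$. The coefficients of the form $u(\varphi)(\sigma-\tau)$ are
$$a_{b\overline b}=-2u\sinh t,\qquad a_{z\overline z}=-2u\,|b|^2\sinh t,\qquad a_{z\overline b}=\overline{a_{b\overline z}}=2u\,b\cosh t,$$
and its image under $\ii\ddbar$ is $e_z\wedge e_b$ times
$$\partial_z\partial_{\overline z}a_{b\overline b}+\partial_b\partial_{\overline b}a_{z\overline z}-\partial_b\partial_{\overline z}a_{z\overline b}-\partial_z\partial_{\overline b}a_{b\overline z}.$$
Let $U(t)=u(2\cosh t)$. At $b=0$ the last expression equals
\begin{align*}
-2(U\sinh t)''-2U\sinh t-4(U\cosh t)'&=-2\,(U''\sinh t+4U'\cosh t+4U\sinh t)\\
&=-8\,w(2\cosh t)\sinh t,
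\end{align*}
as required.
\end{proof}

Now fix $C\in[0,1)$ and choose $\kappa>0$ with
\begin{equation}\label{kappa}
(2+\kappa)(1+C)<4.
\end{equation}
For $\epsilon>0$ we set
$$u_\epsilon(s)=s^{-2-\kappa}\exp(-\epsilon s^\kappa)$$
and let $w_\epsilon$ be the function associated to $u_\epsilon$ by \eqref{defw}.

\begin{lemma}\label{inequality}
There exists $\epsilon>0$, depending only on $C$ and $\kappa$, such that for every $C$-Lipschitz map $F:\HH\to\HH$ and every $Z\in\g\setminus\{0\}$,
\begin{equation}\label{integral}
I:=\int_\HH w_\epsilon\big(2\cosh\dist(p,F(p))\big)\,\big(|Z|_p^2-|Z|_{F(p)}^2\big)\,dp>0 .
\end{equation}
\end{lemma}

\begin{proof}
After conjugating $F$ and $Z$ by an element of $G$, we may assume $F(o)=o$. We rescale $Z$ as in Lemma~\ref{norms}. For $p\in\HH$ we write $p'=F(p)$ and
$$r=\dist(o,p),\qquad r'=\dist(o,p'),\qquad\delta=\dist(p,p'),\qquad x_j=x_{v_j}(p),\qquad x_j'=x_{v_j}(p').$$
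Then
\begin{equation}\label{contraction}
r'\leq Cr,\qquad(1-C)\,r\leq\delta\leq(1+C)\,r.
\end{equation}
As $w_\epsilon$ decays faster than any power, the integral converges absolutely. Below, $A$ denotes various constants which depend only on $C$ and $\kappa$. We will show that the negative part of the integrand has integral at most $A$, while the integral of its positive part tends to infinity as $\epsilon\to0$.

{\it Step 1: The weight.} Let $D=s\frac{d}{ds}$ and $y=\epsilon s^\kappa$. Formula \eqref{defw} reads
$$4w_\epsilon=(D+2)^2u_\epsilon-4s^{-2}(D^2-D)u_\epsilon .$$
From $(D+2)u_\epsilon=-\kappa(1+y)u_\epsilon$ and $Dy=\kappa y$ we get
$$(D+2)^2u_\epsilon=\kappa^2(1+y+y^2)\,u_\epsilon,\qquad|(D^2-D)u_\epsilon|\leq A\,(1+y+y^2)\,u_\epsilon .$$
Hence there is $s_0$, independent of $\epsilon$, such that
\begin{equation}\label{weight}
|w_\epsilon(s)|\leq A\,s^{-2-\kappa}\ \text{ for } s\geq2,\qquad w_\epsilon(s)\geq\tfrac{\kappa^2}{8}\,u_\epsilon(s)\ \text{ for } s\geq s_0 .
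\end{equation}
We fix $r_0\geq1$ with $e^{(1-C)r_0}\geq\max(8,s_0)$. For $r\geq r_0$ we have $2\cosh\delta\geq s_0$, so the weight in \eqref{integral} is positive. The ball $r\leq r_0$ contributes at most $A$ to $I$ in absolute value. From now on $r\geq r_0$.

{\it Step 2: Comparison of $p$ and $p'$.} We claim that
\begin{equation}\label{comparison}
x_j'\leq\tfrac14\,x_j+7e^{\delta-r},\qquad j=1,2.
\end{equation}
Note first that $e^{-r'}\leq e^{\delta-r}$ by the triangle inequality. This settles the case $r'=0$. If $r'>0$, let $\theta_j$ and $\theta_j'$ be the angles at $o$ which $p$ and $p'$ make with $[v_j]$, and let $\vartheta$ be the angle between $p$ and $p'$. The law of cosines gives
$$\cosh\delta=\cosh(r-r')+2\sinh r\,\sinh r'\,\sin^2\tfrac\vartheta2 ,$$
and the triangle inequality for chords gives $\sin^2\frac{\theta_j'}2\leq2\sin^2\frac{\theta_j}2+2\sin^2\frac\vartheta2$. By \eqref{busemann} it follows that
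$$x_j'\leq e^{-r'}+2\,\frac{\sinh r'}{\sinh r}\,x_j+2\,\frac{\cosh\delta}{\sinh r}.$$
Here $\sinh r'/\sinh r\leq e^{r'-r}\leq\frac18$ and $\sinh r\geq e^r/3$, whence \eqref{comparison}.

We call $p$ {\it exceptional} if $\min(x_1,x_2)<28e^{\delta-r}$, and we denote by $\mathcal E$ the set of exceptional points with $r\geq r_0$. If $p$ is not exceptional, then $x_j'\leq x_j/2$ for both $j$. By \eqref{factorization} this gives $|Z|_{p'}^2\leq x_1x_2\leq\frac12|Z|_p^2$. Consequently
\begin{equation}\label{splitting}
I\geq\frac12\int_{r\geq r_0}w_\epsilon(2\cosh\delta)\,|Z|_p^2\,dp-\int_{\mathcal E}w_\epsilon(2\cosh\delta)\,|Z|_{p'}^2\,dp-A .
\end{equation}

{\it Step 3: The exceptional points.} Let $p\in\mathcal E$, say with $x_1<28e^{\delta-r}$. Then $x_1'\leq14e^{\delta-r}$ by \eqref{comparison}, and $x_2'\leq e^{r'}$ by \eqref{busemann}. From \eqref{contraction} we have $r-r'\geq\frac{1-C}{1+C}\,\delta$. Therefore
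\begin{equation}\label{loss}
|Z|_{p'}^2\leq56\,e^{\delta-r+r'}\leq56\,e^{\frac{2C}{1+C}\delta}.
\end{equation}

Next we bound the volume of $\mathcal E\cap\{\delta\leq n\}$, for an integer $n\geq1$. On the sphere of radius $r$ about $o$, the cap $\sin^2\frac{\theta_j}2\leq a$ has area at most $4\pi a\sinh^2r$. By \eqref{busemann}, our set meets this sphere inside two caps with $a=14e^{n-r}/\sinh r$, of total area at most $56\pi e^n$. Only the radii $r\leq n/(1-C)$ occur, so the volume is at most $Ane^n$. Summing over the regions $n-1\leq\delta\leq n$ and using \eqref{weight} and \eqref{loss}, we obtain
$$\int_{\mathcal E}w_\epsilon(2\cosh\delta)\,|Z|_{p'}^2\,dp\leq A\sum_{n\geq1}n\exp\Big(\big(1+\tfrac{2C}{1+C}-2-\kappa\big)n\Big).$$
The series converges because $C<1$, and its sum does not depend on $\epsilon$, $F$ or $Z$.

{\it Step 4: The main term.} On at least half of the sphere of radius $r$ we have $\sin^2\frac{\theta_j}2\geq\frac14$ for both $j$, and there $|Z|_p^2\geq\frac12\sinh^2r$. So the integral of $|Z|_p^2$ over this sphere is at least $\pi\sinh^4r$. The function $u_\epsilon$ is decreasing and $2\cosh\delta\leq2e^{(1+C)r}$. By \eqref{weight}, \eqref{splitting} and Step 3 we conclude that
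$$I\geq\frac{\pi\kappa^2}{16}\int_{r_0}^\infty u_\epsilon\big(2e^{(1+C)r}\big)\sinh^4r\,dr-A .$$
The right hand side involves neither $F$ nor $Z$. By \eqref{kappa} and monotone convergence it tends to $+\infty$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $C<1$ and a $C$-Lipschitz equivariant map $f:\HH\to\HH$. Let $\kappa$ satisfy \eqref{kappa} and let $\epsilon$ be given by Lemma~\ref{inequality}. We define a real $(1,1)$-form on $G$ by
\begin{equation}\label{alpha}
\alpha=\int_\HH u_\epsilon(\varphi_{p,f(p)})\,\big(\sigma_p-\tau_{f(p)}\big)\,dp .
\end{equation}
Let $g$ vary in a compact set. The derivatives of $\sigma_p$, $\tau_{f(p)}$ and $\varphi_{p,f(p)}$ of any given order grow at most exponentially in $\dist(o,p)$, while $\varphi_{p,f(p)}(g)\geq c\,e^{(1-C)\dist(o,p)}$ for some $c>0$. Hence the integrand and all its derivatives in $g$ decay faster than any exponential. Thus $\alpha$ is smooth and may be differentiated under the integral sign. By \eqref{equivariance}, an element $\gamma\in\Gamma$ carries the integrand at $p$ to the integrand at $\gamma p$. So $\alpha$ descends to $X$.

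Fix $g\in G$ and a non-zero $(1,0)$-covector $\lambda$ at $g$. We write $\lambda(gY)=\tr(ZY)$ with $Z\in\g$. Since the trace form is invariant, the norm of $\lambda$ with respect to $\sigma_p$ is $|Z|_p$. Since $G$ is unimodular, $\sigma_p^3=\sigma_o^3$. Hence
$$\sigma_p^2\wedge\ii\lambda\wedge\overline\lambda=\tfrac13\,|Z|_p^2\;\sigma_o^3 .$$
Let $F=g^{-1}f$. This map is $C$-Lipschitz and $\varphi_{p,f(p)}(g)=2\cosh\dist(p,F(p))$. By Lemma~\ref{kernel} and \eqref{leftright} we get at the point $g$
$$\ii\ddbar\alpha\wedge\ii\lambda\wedge\overline\lambda=\tfrac13\,I\,\sigma_o^3,$$
where $I$ is the integral \eqref{integral}. It is positive by Lemma~\ref{inequality}. Therefore $\ii\ddbar\alpha$ is the square of a Hermitian metric on $X$.
\end{proof}

For trivial $\rho$ the absence of surfaces in the next statement is a case of the theorem of \cite{HM}.

\begin{corollary}\label{currents}
A Ghys threefold $X$ carries no non-zero positive $\ddbar$-closed current of bidegree $(1,1)$. In particular it contains no compact complex surface, has no non-constant meromorphic function and admits no pluriclosed metric. Every real Bott--Chern class of bidegree $(2,2)$ on $X$ contains the square of a balanced metric.
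\end{corollary}

\begin{proof}
The mass of such a current $T$ is $\int_XT\wedge\omega^2=\int_XT\wedge\ii\ddbar\alpha=0$. If $\Xi$ is a closed real $(2,2)$-form, then $\Xi+N\ii\ddbar\alpha$ is the square of a Hermitian metric for large $N$.
\end{proof}

\begin{corollary}
Let $\Lambda$ be a group of isometries of the holomorphic Riemannian metric defined on $G$ by the Killing form. If $\Lambda$ acts freely, properly discontinuously and cocompactly, then the conclusions of Theorem~\ref{main} and Corollary~\ref{currents} hold for $\Lambda\backslash G$.
\end{corollary}

\begin{proof}
The image of $G\times G$ has finite index in the isometry group. By Selberg's lemma and Theorem~\ref{properness}, some finite Galois cover of $\Lambda\backslash G$ is a Ghys threefold. We average $\alpha$ over its deck group.
\end{proof}

\section{Dolbeault cohomology of Ghys threefolds}\label{section:dolbeault}

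We now compute the Hodge numbers $h^{p,q}$ of $X=X_\rho$. As in the parallelizable case \cite{Akhiezer}, we expand holomorphic forms on $G$ in matrix coefficients. The resulting cohomology groups are then controlled by a Bochner formula on $M$. The group $H^1(X,TX)\cong H^1(X,\Omega^2)$ was studied in connection with deformations in \cite{Ghys} and \cite{Jamin}; we do not use those results.

Let $V_k=\operatorname{Sym}^k\C^2$. We denote by $V_{k,l}$ the space $V_k\otimes V_l$, on which $(A,B)\in G\times G$ acts by $B\otimes A$. Thus $\gamma\in\Gamma$ acts on it by $\gamma\otimes\rho(\gamma)$. By the Peter--Weyl theorem the regular functions on $G$ form the module $\bigoplus_lV_{l,l}$, which is dense in $\mathcal O(G)$. Using left invariant forms we write $\Omega^p(G)=\mathcal O(G)\otimes\Lambda^p\g^*$, and we set $\Omega^p_l=V_{l,l}\otimes\Lambda^p\g^*$. The Clebsch--Gordan formula gives
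\begin{equation}\label{CG}
\Omega_l^0\cong\Omega_l^3\cong V_{l,l},\qquad\Omega_l^1\cong\Omega_l^2\cong V_{l+2,l}\oplus V_{l,l}\oplus V_{l-2,l}.
\end{equation}
In the last sum $V_{l,l}$ is omitted for $l=0$, and $V_{l-2,l}$ is omitted for $l\leq1$.

\begin{lemma}\label{modes}
There are isomorphisms, compatible with the exterior differential,
$$H^q(X,\Omega^p)\cong\bigoplus_{l\geq0}H^q(\Gamma,\Omega^p_l).$$
\end{lemma}

\begin{proof}
Since $G$ is Stein, $H^q(X,\Omega^p)$ is naturally isomorphic to $H:=H^q(\Gamma,\Omega^p(G))$, see \cite[Appendix to Section 2]{Mumford}. In particular $H$ is finite dimensional.

Let $\mathcal C$ be the Casimir operator of the action of $G$ by left translations, normalized to be $l(l+2)$ on $\Omega^p_l$. Let $\chi_l$ be the character of $V_l$. Convolution over $K$ with $(l+1)\chi_l$ is a continuous projection $P_l$ of $\Omega^p(G)$ onto $\Omega^p_l$. For $\nu\in\C$ the series
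$$\sum_{l(l+2)\neq\nu}\frac{(l+1)\,\chi_l}{l(l+2)-\nu}$$
converges in $L^2(K)$. Convolution with its sum is therefore a continuous operator $R_\nu$ on $\Omega^p(G)$.

The operators $\mathcal C$, $P_l$, $R_\nu$ are scalar on each $\Omega^p_m$. By density they commute with each other and with $G\times G$, so they act on $H$. For the same reason $(\mathcal C-\nu)R_\nu$ equals $1-P_l$ if $\nu=l(l+2)$, and equals $1$ if $\nu$ is not of this form. It follows that the generalized eigenspaces of $\mathcal C$ on $H$ are the spaces $P_lH=H^q(\Gamma,\Omega^p_l)$. Finally, each $P_l$ commutes with $d$.
\end{proof}

The next lemma is a perturbation of the vanishing argument of Matsushima and Murakami \cite{MM}.

\begin{lemma}\label{vanishing}
If $k>C(\rho)(l+2)$, then $H^q(\Gamma,V_{k,l})=0$ for all $q$.
\end{lemma}

\begin{proof}
Choose $C$ with $C(\rho)<C<k/(l+2)$. There is a smooth equivariant map $f$ with $\|df\|\leq C$. Indeed, given an equivariant Lipschitz map, replace its value at $p$ by its centre of mass with respect to a smooth radial density on the ball of radius $\eta$ about $p$. The new map is smooth and equivariant, and the Lipschitz constant is multiplied by at most $\cosh\eta$, cf.\ \cite{Karcher}.

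The flat bundle $\HH\times V_m$ has a $G$-invariant Hermitian metric. Its flat connection is the sum of a unitary connection and of a parallel $1$-form with Hermitian values. Up to a unitary change of basis and up to signs, this $1$-form sends any orthonormal frame to the operators $S_1,S_2,S_3$ by which the halves of the Pauli matrices act on $V_m$.

Let $E=E_1\otimes E_2$ be the flat bundle on $M$ associated to $V_{k,l}$. We give $E_1$ the metric of $\HH\times V_k$, and $E_2$ the pull-back by $f$ of the metric of $\HH\times V_l$. The flat connection of $E$ is then $\nabla+\beta_1+\beta_2$, where $\nabla$ is unitary, $\beta_j$ is Hermitian and acts on $E_j$, and $\beta_1$ is parallel.

For a local orthonormal frame $e_1,e_2,e_3$ of $M$, let $c_j$ and $\hat c_j$ be the difference and the sum of exterior and interior multiplication by $e_j$. On $E$-valued forms we have $d+d^*=D_0+Q_1+Q_2$, where
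$$D_0=\sum_jc_j\nabla_{e_j},\qquad Q_1=\sum_j\hat c_j\otimes\beta_1(e_j),\qquad Q_2=\sum_j\hat c_j\otimes\beta_2(e_j).$$
These operators are formally self-adjoint. Every $c_i$ anticommutes with every $\hat c_j$, and $\beta_1$ is parallel, so $D_0Q_1+Q_1D_0=0$. Hence $\|(D_0+Q_1)\psi\|\geq\|Q_1\psi\|$ in $L^2$, for every $E$-valued form $\psi$.

The $\hat c_j$ are anticommuting Hermitian involutions, and so are the operators $\pm\hat c_j$ for any choice of signs. The space on which they act is thus an orthogonal sum of planes, on each of which they are the Pauli matrices up to a common sign. From $\C^2\otimes V_m=V_{m+1}\oplus V_{m-1}$ we deduce that the eigenvalues of $\sum_j\pm\hat c_j\otimes S_j$ have absolute value $\frac m2$ or $\frac m2+1$. This gives $|Q_1\psi|\geq\frac k2|\psi|$ pointwise.

To bound $Q_2$, we choose frames in which $df$ is diagonal. Then $Q_2=\sum_j\lambda_j\hat c_j\otimes S_j$ with $|\lambda_j|\leq C$. This is a convex combination of the operators $C\sum_j\pm\hat c_j\otimes S_j$, so $|Q_2\psi|\leq C(\frac l2+1)|\psi|$. Altogether
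$$\|(d+d^*)\psi\|\geq\tfrac12\big(k-C(l+2)\big)\|\psi\|.$$
There are therefore no non-zero harmonic forms, and $H^q(\Gamma,V_{k,l})=H^q(M,E)=0$.
\end{proof}

With $C=C(\rho)$ we now set
$$m_q=\sum_{1\leq k\leq\frac{2C}{1-C}}\dim H^q(\Gamma,V_{k,k}),\qquad n_q=\sum_{0\leq k\leq\frac{4C}{1-C}}\dim H^q(\Gamma,V_{k,k+2}).$$

\begin{theorem}\label{hodgenumbers}
The Hodge numbers of a Ghys threefold are
$$h^{0,q}=h^{3,q}=b_q(M)+m_q,\qquad h^{1,q}=h^{2,q}=m_q+n_q .$$
\end{theorem}

\begin{proof}
By Lemma~\ref{vanishing} the modules $V_{l+2,l}$ have no cohomology, since $C<1$. The same holds for $V_{k,k}$ if $k>\frac{2C}{1-C}$ and for $V_{k,k+2}$ if $k>\frac{4C}{1-C}$. The module $V_{0,0}$ is trivial and contributes $b_q(M)$. The statement follows from Lemma~\ref{modes} and \eqref{CG}.
\end{proof}

\begin{theorem}\label{frolicher}
Let $X$ be a Ghys threefold.
\begin{enumerate}
\item The Fr\"olicher spectral sequence of $X$ degenerates at the second page.
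\item The Hodge decomposition $b_k(X)=\sum_{p+q=k}h^{p,q}$ holds for all $k$ if and only if $m_q=n_q=0$ for all $q$.
\item The $\ddbar$-lemma holds on $X$ if and only if $b_1(M)=0$ and $m_q=n_q=0$ for all $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Cartan's formula $\mathcal C$ is homotopic to zero on $\Omega^\bullet(G)$. So the direct summand $\Omega_l^\bullet$ is an exact complex for $l\geq1$. It consists of semisimple $G\times G$-modules, hence it splits and remains exact after applying $H^q(\Gamma,\cdot)$. For $l=0$ we have the complex $\Lambda^\bullet\g^*$, whose only non-zero differential is the isomorphism $\g^*\to\Lambda^2\g^*$. By Lemma~\ref{modes},
$$E_2^{0,q}\cong E_2^{3,q}\cong H^q(M,\C),\qquad E_2^{1,q}=E_2^{2,q}=0 .$$
By Proposition~\ref{betti} these dimensions add up to the Betti numbers of $X$, which proves (1). Comparing with Theorem~\ref{hodgenumbers} we obtain (2).

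Recall from \cite[5.21]{DGMS} that the $\ddbar$-lemma holds if and only if the spectral sequence degenerates at the first page and, for every $k$, the induced filtration $F$ on $H^k(X,\C)$ is $k$-opposed to its conjugate. If it holds, then $m_q=n_q=0$ by (2), and Hodge symmetry gives $b_1(M)=h^{0,1}=h^{1,0}=0$.

Conversely, under the conditions in (3) the only non-zero Hodge numbers are $h^{0,0}$, $h^{3,0}$, $h^{0,3}$ and $h^{3,3}$, all equal to $1$. So only the degree $k=3$ has to be checked. There $F^1=F^2=F^3$ is spanned by the class of the holomorphic volume form $\Omega$. As $\int_X\Omega\wedge\overline\Omega\neq0$, the classes of $\Omega$ and $\overline\Omega$ form a basis of $H^3(X,\C)$, and the filtrations are opposed.
\end{proof}

The module $V_{0,2}$ is $\g$ with the action $\Ad\circ\rho$, and we denote it by $\g_\rho$. When $C(\rho)<\frac15$ it is the only one which enters $m_q$ or $n_q$. We thus have:

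\begin{corollary}\label{small}
If $C(\rho)<\frac15$, then $h^{0,q}=h^{3,q}=b_q(M)$ and $h^{1,q}=h^{2,q}=\dim H^q(\Gamma,\g_\rho)$. In this case $X_\rho$ satisfies the $\ddbar$-lemma if and only if $b_1(M)=0$ and $H^*(\Gamma,\g_\rho)=0$.
\end{corollary}

\begin{remark}
The bound $\frac15$ does not depend on $\Gamma$. For trivial $\rho$ we recover the formula $h^{p,q}=\binom3pb_q(M)$ of \cite{Akhiezer}. Our argument does not decide whether the terms with $k\geq1$ in $m_q$ and $n_q$ vanish when $C(\rho)\geq\frac15$.
\end{remark}

\begin{corollary}\label{weeks}
There exist Ghys threefolds which satisfy the $\ddbar$-lemma. Any such threefold has the Betti numbers of $S^3\times S^3$, a Stein universal cover, and the fundamental group of a closed hyperbolic $3$-manifold.
\end{corollary}

\begin{proof}
The second assertion follows from Proposition~\ref{betti} and Theorem~\ref{frolicher}. For the first one, let $M$ be the Weeks manifold and let $\Gamma\subset G$ be a lift of its holonomy group. We have $H_1(M,\Z)=(\Z/5)^2$. The invariant trace field $L$ of $M$ is a cubic field with one real place, at which the invariant quaternion algebra $B$ is ramified, see \cite{CFJR}, \cite{MR}.

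Since $H_1(M,\Z)$ has odd order, $\Gamma$ is generated by squares and so lies in the group of elements of norm one in $B$. The real place of $L$ therefore defines a representation $\rho:\Gamma\to SU(2)$, and $C(\rho)=0$. Let $B_0\subset B$ be the space of elements of trace zero. Extending scalars along the given embedding $L\subset\C$ turns the $\Gamma$-module $B_0$ into $V_{2,0}$, while the real embedding turns it into $\g_\rho$. By Lemma~\ref{vanishing} we have $H^*(\Gamma,V_{2,0})=0$. Hence $H^*(\Gamma,B_0)=0$, so $H^*(\Gamma,\g_\rho)=0$ and Corollary~\ref{small} applies.
\end{proof}

\end{document}
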